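\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\counterwithout{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gtr}{G_{\mathrm{tr}}}
\DeclareMathOperator{\pei}{pei}
\DeclareMathOperator{\pet}{pet}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\afl}{afl}

\begin{document}

\begin{center}
\textbf{\Large The finiteness length of groups of\\[2pt] piecewise Euclidean isometries}
\end{center}
\begin{center}
Claude\\
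Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Summary.} Bieri and Sach showed that the group $\pei(S)$ of piecewise isometric permutations of an orthohedral set $S\subseteq\Z^N$ of rank $n\ge1$ and height $h$ has finiteness length at least $h-1$. We prove that the exact value is $nh-1$; for $S=\Z^n$ this is $n2^n-1$. We also compute the finiteness length of the piecewise translation group $\pet(S)$ for every orthohedral set $S$.

Both formulas follow from one criterion, valid for every crystallographic group and every locally finite invariant system of cutting hyperplanes. The finiteness length is one less than the length of the shortest positive linear relation among finitely many characters, which measure translation at infinity.
\end{small}

\chapter{Introduction}

\section{Generalities and main results}

\subsection{The groups.}
Let $V$ be Euclidean $N$-space, $N\ge1$, and let $\Gamma$ be a crystallographic group on $V$, with translation lattice $\Lambda$ and point group $\Pi$. We fix a locally finite $\Gamma$-invariant set $\cH$ of affine hyperplanes whose normals span $V$, and a non-empty $\Gamma$-invariant set $\Omega\subseteq V$.

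A subset of $\Omega$ is \emph{polyhedral} if it is a finite Boolean combination of intersections of $\Omega$ with open half-spaces bounded by members of $\cH$. An injection of a polyhedral set into $\Omega$ is a \emph{pi-injection} if its domain splits into finitely many polyhedral sets, on each of which it agrees with an element of $\Gamma$. For polyhedral $S$, the bijective pi-injections $S\to S$ form a group $G(S)$. Two cases have been studied.

a) Let $\Omega=\Z^N$, and let $\cH$ consist of the hyperplanes $x_i\in\frac12+\Z$. The polyhedral sets are the \emph{orthohedral} sets of \cite{BS16}, that is, the finite disjoint unions $S=L_1\cup\dots\cup L_k$ of orthants
\[L_i=x_i+\sum_{y\in Y_i}\mathbb Ny.\]
Here the \emph{indicator} $Y_i$ is a set of pairwise orthogonal unit vectors of $\Z^N$. The \emph{rank} $\rk S$ is the largest $|Y_i|$, and the \emph{height} $h(S)$ is the number of $i$ with $|Y_i|=\rk S$. The group $G(S)$ is $\pei(S)$ if $\Gamma=\mathrm{Isom}(\Z^N)$, and $\pet(S)$ if $\Gamma=\Z^N$.

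b) Let $\Omega$ be the union of the open tiles of the tessellation $\Delta$ cut out by $\cH$. Then $G(\Omega)$ is the group $PI(\Delta,\Gamma)$ of Bieri, Feingold and Studenmund \cite{BFS26}, regarded as acting on the open tiles.

\subsection{What was known about the finiteness length.}
We write $\fl(G)$ for the supremum of all $d$ such that $G$ is of type $F_d$, and $\afl(G)$ for the corresponding number for type $FP_d$. Both are unchanged on passing to subgroups of finite index, and $\fl\le\afl$.

Brown \cite{Br87} proved that Houghton's group on $h$ rays has finiteness length $h-1$. Extending Sach's work on quadrants \cite{Sa92}, Bieri and Sach \cite{BS16} proved
\[\fl(\pei(S))\ge h(S)-1.\]
For the rank-$n$ skeleton $S$ of a stack of $c$ parallel rank-$r$ orthants they obtained
\begin{equation}\label{old}
c-1\le\fl(\pet(S))\le c(r-n+1)-1,
\end{equation}
which determines the value when $n=r$. The journal version \cite{BS22} lists the value of $\fl(\pei(\Z^n))$ as an open problem. It anticipates that the lower bound $h(S)-1$ is not sharp, and reports Kilcoyne's result that, for a stack of at least two quadrants, $\pei(S)$ is finitely presented modulo its subgroup $\sym(S)$ of finitary permutations. In \cite{BFS26} the groups in b) are shown to be elementary amenable, while finite generation and higher finiteness properties are announced as future work.

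\subsection{The results.}
In each of the following theorems $\afl$ has the same value as $\fl$.

\begin{main}\label{A}
Every infinite orthohedral set $S$ satisfies
\[\fl(\pei(S))=\rk S\cdot h(S)-1.\]
In particular, $\fl(\pei(\Z^n))=n2^n-1$ for $n\ge1$.
\end{main}

For the pet-groups, let $K$ be the simplicial complex of all subsets of the indicators $Y_1,\dots,Y_k$. Call a possibly empty simplex $Y\in K$ a \emph{ridge} if it is not maximal, but every simplex properly containing it is maximal. Put $d(Y)=\#\{i\mid Y\subsetneq Y_i\}$.

\begin{main}\label{B}
Every infinite orthohedral set $S$ satisfies
\[\fl(\pet(S))=\min\{d(Y)\mid Y\text{ a ridge}\}-1.\]
In particular, the upper bound in \eqref{old} is always attained, and $\fl(\pet(\Z^n))=1$ for $n\ge1$.
\end{main}

\begin{main}\label{C}
Suppose that $\Pi$ contains the reflections in all linear hyperplanes parallel to members of $\cH$, and let $W$ be the group they generate. Let $\ell$ be the size of a smallest orbit of the $\Pi$-stabilizer of a chamber of $W$ on the facets of that chamber. Then
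\[\fl(G(\Omega))=\ell\,|W|-1.\]
\end{main}

For an affine Weyl group acting on its own tessellation the value is $|W|-1$. For the equilateral triangular tessellation and the kagome tessellation of the plane, each with its full isometry group, it is $11$.

For any unbounded polyhedral set $S$, Section~\ref{characters} defines a subgroup $\Gtr(S)$ of finite index in $G(S)$ and a finite family of characters $\chi_e:\Gtr(S)\to\Z$. Let $\delta(S)$ be the least number of terms in a relation $\sum\lambda_e\chi_e=0$ with positive coefficients. The three formulas above are instances of the following criterion.

\begin{main}\label{D}
For every unbounded polyhedral set $S$, the number $\delta(S)$ is finite and
\[\fl(G(S))=\delta(S)-1.\]
The group $G(\Omega)$ is always finitely generated and never of type $FP_\infty$.
\end{main}

Theorem~\ref{criterion} extends this to all subgroups of $\Gtr(S)$ containing the common kernel of the $\chi_e$.

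\subsection{Outlook.}
We evaluate $\delta(S)$ in closed form only in the situations of Theorems \ref{A}--\ref{C}, and a combinatorial formula for arbitrary arrangements would be welcome. Our argument uses local finiteness of $\cH$ throughout, and it does not address hyperbolic tessellations.

\subsection{Remark on the origin of the methods.}
Germs and their translation characters come from \cite{BS16}; for general tessellations, germs were introduced in \cite{BFS26}. The action on a complex of injections is Brown's idea \cite{Br87}, put in cubical form for Houghton's groups by Lee \cite{Le12}. Controlling the stabilizers by induction on the rank is the strategy of \cite{BS16}.

Bieri and Sach translate each orthant along its diagonal. We move all facets of a cone independently, and we apply Morse theory in the spirit of \cite{BB97} to the distance from an affine subspace. The resulting condition on characters is the tameness condition familiar from the $FP_m$-conjecture of Bieri and Groves \cite{BG82}. For subgroups of Houghton's groups, Theorem~\ref{criterion} also follows from Zaremsky's computation of the $\Sigma$-invariants \cite{Za18}.

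\chapter{The Euclidean case}

\section{Polyhedral sets}

\subsection{Cones and germs.}
The set $\cH$ has finitely many parallelism classes. Choose a defining linear form for each, and let $\mathcal A$ be the set of these forms. By local finiteness, $\alpha(\Lambda)$ is discrete for each $\alpha\in\mathcal A$. An \emph{$\alpha$-slab} is either a hyperplane of the class of $\alpha$ or the open region between two consecutive ones.

A \emph{cone} is a maximal subset of $V$ on which every $\alpha\in\mathcal A$ has constant sign ($+$, $-$ or $0$). Cones are relatively open and rational with respect to $\Lambda$, and their closures contain no line. The \emph{faces} of a cone $C$ are the cones in its closure, and the \emph{facets} are the faces of codimension one in $C$. We write $\langle C\rangle$ for the span of $C$, and $\Lambda_C=\Lambda\cap\langle C\rangle$ for its lattice.

A \emph{$C$-tube} is a non-empty set obtained by intersecting $\Omega$ with one $\alpha$-slab for each $\alpha$ vanishing on $C$. It is $\Lambda_C$-invariant and lies within bounded distance of $\langle C\rangle$. A \emph{germ} is a pair $\gamma=(C,Z)$ of a cone and a $C$-tube, and its \emph{rank} is $\dim C$. Two germs are \emph{equivalent} if they lie in the same $\Gamma$-orbit. There are finitely many equivalence classes, since only finitely many tubes meet a compact fundamental domain of $\Lambda$.

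A \emph{wall} of $\gamma$ is a pair $e=(\gamma,F_e)$, where $F_e$ is a facet of $C$. Choose a form in $\mathcal A$ which vanishes on $F_e$ but not on $C$. Rescale it to a form $\alpha_e$ which is positive on $C$ and maps $\Lambda_C$ onto $\Z$. Add a constant to obtain an affine function $\beta_e$ vanishing on a member of $\cH$. Then every integral level set of $\beta_e$ belongs to $\cH$. For an integer vector $a=(a_e)$ put
\[U_\gamma(a)=\{x\in Z\mid \beta_e(x)\ge a_e\text{ for all walls $e$ of }\gamma\}.\]
This set is polyhedral. It is non-empty, because
\begin{equation}\label{ray}
x+jv\in U_\gamma(a)\qquad\text{for }x\in Z,\ v\in C\cap\Lambda\text{ and all large integers }j.
\end{equation}
Vectors are ordered coordinatewise, and ``$a$ is large'' refers to all coordinates.

\begin{lemma}\label{germs}
Let $P$ be polyhedral and let $\gamma=(C,Z)$ be a germ.
\begin{enumerate}
\item[(i)] For large $a$, the set $U_\gamma(a)$ is either contained in $P$ or disjoint from $P$. In the first case we call $\gamma$ a \emph{germ of $P$}. Distinct germs have disjoint sets $U_\gamma(a)$ for large $a$.
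\item[(ii)] The cone of any germ of $U_\gamma(a)$ other than $\gamma$ is a proper face of $C$.
\item[(iii)] $P$ is a finite union of sets of the form $U_{\gamma'}(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha\in\mathcal A$ vanishes on $C$, then $Z$ lies in one $\alpha$-slab. Otherwise one of $\pm\alpha$ restricts on $\langle C\rangle$ to a non-zero, non-negative combination of the $\alpha_e$. Since $Z$ lies within bounded distance of $\langle C\rangle$, the infimum of that form on $U_\gamma(a)$ tends to $\infty$ with $a$. This proves the first assertion for half-spaces, and hence in general. The same estimates separate germs with different cones. Different tubes of the same cone are disjoint.

(ii) Let $(C',Z')$ be a germ of $U_\gamma(a)$ and let $v\in C'\cap\Lambda$. By \eqref{ray}, $v$ lies in $\langle C\rangle$ and all $\alpha_e(v)\ge0$. So $C'$ is a face of $C$. If $C'=C$, then the two tubes meet and are therefore equal.

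(iii) Otherwise some ultrafilter $\mathfrak u$ of polyhedral sets contains $P$ but none of the sets $U_{\gamma'}(a')\subseteq P$. For $\alpha\in\mathcal A$, put $\epsilon(\alpha)=0$ if $\mathfrak u$ contains the intersection of $\Omega$ with an $\alpha$-slab. If it does not, there is a sign $\epsilon(\alpha)$ such that $\mathfrak u$ contains all sets $\Omega\cap\{\epsilon(\alpha)\alpha>t\}$ bounded by members of $\cH$.

Let $Z'\in\mathfrak u$ be the intersection of $\Omega$ with the slabs just found. It contains points at which all $\epsilon(\alpha)\alpha$ with $\epsilon(\alpha)\ne0$ are arbitrarily large. It also lies within bounded distance of $\bigcap_{\epsilon(\alpha)=0}\ker\alpha$. Projecting such a point to this subspace shows that $\epsilon$ is the sign pattern of a cone $C'$. By the estimates in (i), $\mathfrak u$ consists exactly of the polyhedral sets having $(C',Z')$ as a germ. This contradicts the choice of $\mathfrak u$.
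\end{proof}

The \emph{rank} of a non-empty polyhedral set is the largest rank of its germs. From (ii) and (iii) we obtain a finiteness statement which will be used repeatedly:
\begin{equation}\label{finite}
\begin{minipage}{0.82\textwidth}
\emph{If $F$ is not a proper face of the cone of any germ of $P$, then $P$ has only finitely many germs with cone $F$.}
\end{minipage}
\end{equation}
In particular, $P$ has finitely many germs of top rank. The sets of rank $0$ are the non-empty bounded ones. Their groups are finite, since a bounded set has finitely many polyhedral subsets and $\Gamma$ acts properly.

\subsection{Extending pi-injections.}
We say that something holds \emph{near} $\gamma$ if it holds on some $U_\gamma(a)$. Near each germ $\gamma$ of its domain, a pi-injection $f$ agrees with some $\kappa\in\Gamma$, and we put $f(\gamma)=\kappa\gamma$. By Lemma~\ref{germs}(i) this is well defined, and it is a bijection between the germs of the domain and those of the image.

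Let $\gamma=(C,Z)$ and $\kappa\gamma$ be distinct germs of $P$. For $U=U_\gamma(a)$ with $a$ large, the \emph{swap} $s_\kappa\in G(P)$ is $\kappa$ on $U$, is $\kappa^{-1}$ on $\kappa U$, and is the identity elsewhere. We can make it the identity near any finite set of other germs. Let $t_v$ be the translation by $v\in\Lambda_C$, and let $\bar\kappa$ be the linear part of $\kappa$. Then
\begin{equation}\label{transfer}
s_\kappa\circ s_{\kappa t_v}\quad\text{is $t_v$ near $\gamma$ and $t_{-\bar\kappa v}$ near $\kappa\gamma$.}
\end{equation}

\begin{lemma}\label{extend}
Let $P'\subseteq P$ be polyhedral, and suppose that every germ of $P'$ is equivalent to a germ of $P-P'$. Then every pi-injection $f:P'\to P$ extends to an element of $G(P)$.
\end{lemma}

\begin{proof}
We use induction on the rank of $P'$, starting with the empty set. We are free to compose $f$ with elements of $G(P)$. Let $\gamma_1,\dots,\gamma_r$ be the top rank germs of $P'$, and suppose that $f$ is already the identity near $\gamma_1,\dots,\gamma_{i-1}$.

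If $f(\gamma_i)=\gamma_i$, compose $f$ with a swap of $\gamma_i$ and an equivalent germ of $P-P'$. We may thus assume that $f(\gamma_i)\notin\{\gamma_1,\dots,\gamma_i\}$. If $f$ agrees with $\kappa$ near $\gamma_i$, then a suitable $s_\kappa\circ f$ is the identity near $\gamma_1,\dots,\gamma_i$.

Eventually $f$ is the identity on a polyhedral set $U\subseteq P'$ having all $\gamma_i$ as germs. Apply the inductive hypothesis to $f:P'-U\to P-U$, and extend by the identity on $U$.
\end{proof}

We say that $D$ \emph{has room $m$ for} $B$ if there are $m$ pi-injections $B\to D$ with pairwise disjoint images.

\begin{lemma}\label{room}
Suppose that $D$ has room $m$ for $B$. Remove from $D$ the images of $j<m$ pi-injections, each defined on a polyhedral subset of $B$. Then the remainder has room $m-j$ for $B$.
\end{lemma}

\begin{proof}
By shrinking the domains we can make the images disjoint, so it suffices to treat $j=1$. Let $B_1,\dots,B_m\subseteq D$ be disjoint copies of $B$. The removed set is the image of some $P'\subseteq B_1$ under a pi-injection. As $B_2\subseteq D-P'$, Lemma~\ref{extend} extends this injection to $g\in G(D)$. The remainder contains $gB_2,\dots,gB_m$.
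\end{proof}

\section{The characters of $G(S)$}\label{characters}

\subsection{Principal germs.}
Let $S$ be polyhedral of rank at least $1$. A germ of $S$ is \emph{principal} if it is equivalent to only finitely many germs of $S$. There are finitely many principal germs, and they include all germs of top rank. Let $E$ be the set of all their walls; it is finite and non-empty. We write $\one_I\in\Z^E$ for the characteristic vector of $I\subseteq E$, and abbreviate $\one_{\{e\}}$ to $\one_e$ and $\one_E$ to $\one$.

Let $\Gtr(S)$ consist of those $g\in G(S)$ which, near each principal germ $\gamma=(C,Z)$, are a translation by a vector $v_\gamma(g)\in\Lambda_C$. This subgroup has finite index. Indeed, $G(S)$ permutes the principal germs, and $\Lambda_C=\Lambda\cap\Gamma_\gamma$ has finite index in the stabilizer $\Gamma_\gamma$. We define a homomorphism
\[\chi=(\chi_e):\Gtr(S)\longrightarrow\Z^E,\qquad \chi_e(g)=\alpha_e(v_\gamma(g))\quad\text{for a wall $e$ of $\gamma$}.\]
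The forms $\alpha_e$ belonging to $\gamma$ span the dual of $\langle C\rangle$. Hence $\ker\chi$ consists of the elements which are the identity near all principal germs.

A \emph{positive relation} for a subgroup $H\le\Gtr(S)$ is a non-zero vector $\lambda\in\R^E_{\ge0}$ orthogonal to $\chi(H)$. Let $\delta(H)$ be the least size of the support of a positive relation, and put $\delta(S)=\delta(\Gtr(S))$. In Sections \ref{lower} and \ref{upper} we prove

\begin{theorem}\label{criterion}
If $\ker\chi\le H\le\Gtr(S)$, then $H$ is of type $F_{\delta(H)-1}$ but not of type $FP_{\delta(H)}$.
\end{theorem}

\subsection{Two estimates for $\delta$.}
For $a\in\Z^E$, let $U(a)$ be the abstract disjoint union of the sets $U_\gamma(a)$ with $\gamma$ principal. Fix $b_0\in\Z^E$ so large that the sets $U_\gamma(b_0)$ are pairwise disjoint and contained in $S$. For $a\ge b_0$ we regard $U(a)$ as a subset of $S$ and put
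\[D(a)=S-U(a).\]
No germ of $D(a)$ is principal in $S$, so $D(a)$ is empty or of smaller rank than $S$.

For a wall $e$ of $\gamma=(C,Z)$, consider the layer
\[R_e(a)=U(a)-U(a+\one_e).\]
As $\beta_e$ is bounded on it, the cones of its germs are faces of $F_e$. The forms $\alpha_{e'}$ of the other walls of $\gamma$ are positive on $F_e$. Hence the germs of $R_e(a)$ with cone $F_e$ are exactly the pairs
\begin{equation}\label{layer}
(F_e,Z')\quad\text{with}\quad Z'\subseteq Z\cap\{a_e\le\beta_e<a_e+1\}.
\end{equation}
This condition involves only the coordinate $a_e$. The number $n_e$ of these germs is the number of $\Lambda_C$-orbits of $F_e$-tubes in $Z$. It is positive, independent of $a$, and finite by \eqref{finite}.

\begin{lemma}\label{flux}
Let $\mathcal O$ be a $\Pi$-invariant set of cones, none of which is a proper face of the cone of a non-principal germ of $S$. Then
\[\sum_{e\in E,\ F_e\in\mathcal O}n_e\chi_e=0.\]
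\end{lemma}

\begin{proof}
For $a\ge b_0$, let $\nu(a)$ be the number of germs of $D(a)$ with cone in $\mathcal O$. It is finite by \eqref{finite}. The germs \eqref{layer} are non-principal, so no proper face of $F_e$ lies in $\mathcal O$. Thus $\nu(a+\one_e)-\nu(a)$ is $n_e$ if $F_e\in\mathcal O$, and $0$ otherwise. Given $g\in\Gtr(S)$, we have $gD(a)=D(a+\chi(g))$ for large $a$. Hence $\nu(a+\chi(g))=\nu(a)$, which is the assertion.
\end{proof}

Taking for $\mathcal O$ all cones of dimension $\rk S-1$ gives a positive relation. Therefore
\begin{equation}\label{bound}
1\le\delta(H)\le\delta(S)\le|E|.
\end{equation}

\begin{lemma}\label{many}
If every germ of $S$ is equivalent to at least $m$ germs of $S$, then $\delta(S)\ge m$.
\end{lemma}

\begin{proof}
Suppose that a positive relation $\lambda$ has support $I$ with $|I|<m$. Choose a germ $\gamma=(C,Z)$ with a wall in $I$. Some equivalent germ $\kappa\gamma$ of $S$ has no wall in $I$. Take $g$ as in \eqref{transfer}, with $v\in C\cap\Lambda$, and equal to the identity near all other principal germs. Then $\sum\lambda_e\chi_e(g)>0$, a contradiction.
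\end{proof}

\section{A lower bound for the finiteness length}\label{lower}

We fix $H$ as in Theorem~\ref{criterion} and put
\[Q=\chi(H),\qquad\delta=\delta(H),\qquad m=2|E|.\]
The proof is by induction on $\rk S$, so we assume the theorem for all sets of smaller positive rank.

\subsection{Topological tools.}
Topological terms applied to a poset refer to its order complex, and $(-1)$-connected means non-empty. We use the following standard results.
\begin{enumerate}
\item[(T1)] A group which acts cocompactly on a $(d-1)$-connected CW-complex, with cell stabilizers of type $F_d$, is of type $F_d$ \cite[Propositions 1.1 and 3.1]{Br87}.
\item[(T2)] Let a group of type $FP_d$ act on an acyclic CW-complex, with cell stabilizers of type $FP_d$. If $X_0\subseteq X_1\subseteq\cdots$ is an exhaustion by cocompact invariant subcomplexes, then $\widetilde H_{d-1}(X_0)\to\widetilde H_{d-1}(X_j)$ is zero for large $j$ \cite[Theorem 2.2]{Br87}.
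\item[(T3)] Pointwise comparable maps of posets are homotopic. If $\pi:\cP\to\cP'$ is order preserving and all $\pi^{-1}(\cP'_{\ge y})$ are $k$-connected, then $\cP$ is $k$-connected if and only if $\cP'$ is \cite[Theorems 10.11 and 10.5]{Bj95}.
\item[(T4)] Let a simplicial complex be covered by subcomplexes such that every non-empty intersection of $j$ of them is $(k-j+1)$-connected. Then the complex is $k$-connected if and only if the nerve is \cite[Theorem 10.6]{Bj95}.
\end{enumerate}

The next lemma is also known; see \cite{Ka09}. We include the short proof.

\begin{lemma}\label{flag}
Let $k\ge-1$. A non-empty flag complex in which every set of at most $2k+2$ vertices has a common neighbor is $k$-connected.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=-1$ being trivial. Cover the complex by the closed stars of its vertices, which are contractible. For $2\le j\le k+2$, an intersection of $j$ stars is a non-empty flag complex in which every set of at most $2k+2-j$ vertices has a common neighbor. Since $2k+2-j\ge2(k-j+1)+2$, this intersection is $(k-j+1)$-connected. The nerve has a complete $(2k+1)$-skeleton, so (T4) applies.
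\end{proof}

\subsection{The cube complex of pi-injections.}
For $a\in\Z^E$, let $M(a)$ be the possibly empty set of pi-injections $f:U(a)\to S$ which restrict to the inclusion on $U(a')$ for large $a'$.

We define a cube complex $X$ with a projection to the standard cubulation of $\R^E$. Over the cube $a+[0,1]^I$ there is one cube $[a,I,f]$ for each $f\in M(a)$. Its faces are the cubes
\[[a+\one_J,\ I',\ f|_{U(a+\one_J)}],\qquad J,I'\subseteq I\text{ disjoint}.\]
For $g\in H$, let $t_g:U(a)\to U(a+\chi(g))$ be the translation by $v_\gamma(g)$ on each $U_\gamma(a)$. Then
\[g[a,I,f]=[a+\chi(g),\ I,\ g\circ f\circ t_g^{-1}]\]
defines an action of $H$ on $X$ which covers the translation action of $Q$ on $\R^E$.

We can choose $b\ge b_0+\one$ such that the following hold for all $a\ge b$.
\begin{enumerate}
\item[(D1)] Every non-principal germ of $S$ is equivalent to at least $m$ germs of $D(a)$.
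\item[(D2)] $D(a)$ has room $m$ for $U(a-\one)-U(a)$.
\end{enumerate}
For (D1), select $m$ germs of $S$ from each of the finitely many non-principal classes and use Lemma~\ref{germs}(i). For (D2), choose $v_\gamma\in C\cap\Lambda$ for each principal $\gamma=(C,Z)$, and put $w_e=\alpha_e(v_\gamma)\ge1$ for its walls. Translating by $-jv_\gamma$ on the part belonging to $\gamma$ carries $U(a-\one)-U(a)$ onto
\[U(a-jw-\one)-U(a-jw).\]
For $0\le j<m$ and $a\ge b_0+mw$, these are pairwise disjoint subsets of $D(a)$.

Call $a\in\Z^E$ \emph{deep} if $a\ge b+q$ for some $q\in Q$. The cubes $[a,I,f]$ with $a$ deep form an $H$-invariant subcomplex $X^+$.

\begin{lemma}\label{action}
\begin{enumerate}
\item[(i)] $X$ and $X^+$ are contractible.
\item[(ii)] $\ker\chi$ is transitive on the cubes of $X^+$ over any given cube of $\R^E$.
\item[(iii)] The stabilizer in $H$ of a cube of $X^+$ fixes it pointwise and is of type $F_\delta$.
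\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given finitely many cubes $[a_i,I_i,f_i]$, choose $a'$ with $a'\ge a_i+\one$ for all $i$, and so large that every $f_i$ is the inclusion on $U(a')$. The restrictions of $f_i$ define a lift to $X$ of the box $\{x\mid a_i\le x\le a'\}$. The lift lies in $X^+$ if $a_i$ is deep. All these lifts agree over $a'$, and two which agree over $x$ agree over every $x'$ with $x\le x'\le a'$. So the straight-line contraction to $a'$ lifts to a contraction of their union.

(ii) Using the action of $H$, we may assume $a\ge b$. Let $f\in M(a)$ be the inclusion on $U(a')$, where $a'\ge a$. Then $f$ maps $P'=U(a)-U(a')$ into $D(a')$, and $D(a')-P'=D(a)$. By (D1) and Lemma~\ref{extend}, $f|_{P'}$ extends to an element of $G(D(a'))$. Extending further by the identity gives an element of $\ker\chi$ which carries the inclusion of $U(a)$ to $f$.

(iii) By (ii) we may assume that the cube is $[a,I,f]$ with $a\ge b$ and $f$ the inclusion. An element stabilizing it lies in $\ker\chi$ and fixes $U(a)$ pointwise. The stabilizer is therefore $G(D(a))$, and it fixes all faces. If $D(a)$ is bounded, this group is finite. Otherwise (D1) and Lemma~\ref{many} give $\delta(D(a))\ge m$, so it is of type $F_{m-1}$ by induction. Finally, $m-1\ge|E|\ge\delta$.
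\end{proof}

\subsection{The posets of extensions.}\label{links}
For $f\in M(a)$ and $\emptyset\ne I\subseteq E$, let $\cL(a,f,I)$ be the set of pairs $(J,f')$, where $\emptyset\ne J\subseteq I$ and $f'\in M(a-\one_J)$ extends $f$. Ordered by restriction, it is the face poset of a regular cell complex in which $(J,f')$ is a simplex of dimension $|J|-1$. Distinct simplices may have the same vertices, because walls of one germ can meet in corners.

\begin{proposition}\label{link}
If $a$ is deep, then $\cL(a,f,I)$ is $(|I|-2)$-connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{action}(ii) we may assume that $a\ge b$ and that $f$ is the inclusion. Put $\cL=\cL(a,f,I)$, $k=|I|-2$ and $B=U(a-\one_I)-U(a)$. For $\emptyset\ne T\subseteq I$, let $B_T$ be the set of points of $B$ which, among the inequalities $\beta_e\ge a_e$ for the walls of their principal germ, violate exactly those with $e\in T$. These sets partition $B$. An element of $\cL$ amounts to a pair $(J,u)$ with a pi-injection
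\[u:\bigcup_{\emptyset\ne T\subseteq J}B_T\longrightarrow D(a).\]

Let $\Sigma$ be the flag complex whose vertices are the pi-injections $\varphi:B\to D(a)$, two being adjacent if their images are disjoint. Call $\varphi$ \emph{compatible} with $(J,u)$ if, for each non-empty $T\subseteq J$,
\[u|_{B_T}=\varphi|_{B_T}\qquad\text{or}\qquad u(B_T)\cap\varphi(B)=\emptyset.\]
For $z\in\cL$, let $\Sigma_z$ be the full subcomplex on the vertices compatible with $z$. For a simplex $\sigma$ of $\Sigma$, let $\cL_\sigma$ be the subcomplex of cells compatible with all vertices of $\sigma$.

\emph{Step 1: $\Sigma$ and all $\Sigma_z$ are $k$-connected.}
Take $z=(J,u)$ and at most $2k+2\le m-2$ vertices of $\Sigma$. By (D2) and Lemma~\ref{room}, there is a vertex whose image avoids their images and that of $u$. It is a common neighbor, and it lies in $\Sigma_z$. Now apply Lemma~\ref{flag}.

\emph{Step 2: each $\cL_\sigma$ is $k$-connected.}
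Fix a vertex $\varphi$ of $\sigma$, and let $(J,u)\in\cL_\sigma$. We may replace $u$ by $\varphi$ on any of the sets $B_T$, and we may enlarge $J$ by using $\varphi$ on the new sets $B_T$. The result is injective, because $(J,u)$ is compatible with $\varphi$. It remains in $\cL_\sigma$, because the vertices of $\sigma$ have disjoint images. In particular, every cell of $\cL_\sigma$ is a face of a top cell $(I,u)$ of $\cL_\sigma$.

Call $T$ \emph{exceptional} for $(I,u)$ if $u|_{B_T}\ne\varphi|_{B_T}$. Starting with the simplex $(I,\varphi)$, attach the top cells in order of their number of exceptional sets. Consider a top cell $(I,u)$ whose exceptional sets have union $J_0\ne\emptyset$, and its face indexed by $J$.

If $J\not\supseteq J_0$, extending this face by $\varphi$ places it in a top cell with fewer exceptional sets. If $J\supseteq J_0$, any other top cell containing it has strictly more exceptional sets. So $(I,u)$ is attached along the union of its facets indexed by $I-\{e\}$, $e\in J_0$, and cells attached at the same stage share no new face. This union of facets is contractible if $J_0\ne I$, and it is the whole boundary if $J_0=I$. Hence $\cL_\sigma$ is homotopy equivalent to a bouquet of $(|I|-1)$-spheres, possibly a point.

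\emph{Step 3: comparison.}
Let $\mathcal R$ be the set of pairs $(\sigma,z)$ with $z\in\cL_\sigma$, with the product order. It is closed under passing to faces in either coordinate. The subposet $\{(\sigma',z)\in\mathcal R\mid\sigma'\supseteq\sigma\}$ deforms onto $\{\sigma\}\times\cL_\sigma$ by $(\sigma',z)\mapsto(\sigma,z)$. Likewise $\{(\sigma,z')\in\mathcal R\mid z'\ge z\}$ deforms onto $\Sigma_z\times\{z\}$. By (T3), applied to the two projections, $k$-connectivity passes from $\Sigma$ to $\mathcal R$, and from $\mathcal R$ to $\cL$.
\end{proof}

\subsection{The distance filtration.}
Let $Q_\R$ be the real span of $Q$. Since $Q$ is cocompact in $Q_\R$, we can choose an integer vector $p\ge b$ so large that every cube $a+[0,1]^I$ meeting $p+Q_\R+\R^E_{\ge0}$ has $a$ deep. Put
\[A=p+Q_\R,\qquad\rho(x)=\text{Euclidean distance from $x$ to $A$}.\]
By \eqref{bound}, $A\ne\R^E$.

Let $\cP_{\le s}$ be the poset of those cubes of $X$ whose relative interior projects onto a set meeting $\{\rho\le s\}$. Define $\cP_{<s}$ in the same way using $\{\rho<s\}$, and put $\cP_0=\cP_{\le0}$. These posets are $H$-invariant, and $\cP_0$ consists of cubes of $X^+$. A cube lies in $\cP_{<s}$ if and only if its closed projection meets $\{\rho<s\}$. So $\cP_{<s}$ is closed under passing to larger cubes.

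\begin{proposition}\label{morse}
For every $s>0$, the pair $(\cP_{<s},\cP_0)$ is $(\delta-1)$-connected.
\end{proposition}

\begin{proof}
Modulo $Q$, only finitely many cubes of $\R^E$ meet $\{\rho\le s\}$. So the minima of $\rho$ on the closed cubes form a sequence $0=s_0<s_1<\cdots$ tending to infinity. It suffices to examine the inclusions
\[\cP_{\le s_0}\subseteq\cP_{<s_1}\subseteq\cP_{\le s_1}\subseteq\cP_{<s_2}\subseteq\cdots.\]

First consider $\cP_{\le s_j}\subseteq\cP_{<s_{j+1}}$. The closed projection of a cube in $\cP_{<s_{j+1}}$ meets $\{\rho\le s_j\}$ in a non-empty convex set. This set meets the relative interior of the smallest face containing it. Sending the cube to its corresponding face is an order preserving retraction onto $\cP_{\le s_j}$, and it is pointwise below the identity. So this inclusion is a homotopy equivalence.

Now let $s>0$, and let $z=[a,I_0,f]$ lie in $\cP_{\le s}-\cP_{<s}$. We claim that
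\[\mathcal U=\{z'\in\cP_{<s}\mid z'>z\}\]
is $(\delta-2)$-connected. On $a+[0,1]^{I_0}$, the function $\rho$ attains its minimum $s$ at a relatively interior point $x$. Let $\lambda$ be $x$ minus its orthogonal projection to $A$. Then $\lambda\ne0$ and $\lambda\perp Q$. The gradient of $\rho^2$ at $x$ is $2\lambda$, so $\lambda_e=0$ for $e\in I_0$. Put
\[I_+=\{e\mid\lambda_e>0\},\qquad I_-=\{e\mid\lambda_e<0\}.\]

The cubes containing $z$ are
\[[a-\one_J,\ I_0\cup J\cup J',\ f'],\]
where $J,J'\subseteq E-I_0$ are disjoint and $f'$ extends $f$. As $\rho^2$ is convex, such a cube lies in $\cP_{<s}$ exactly when its closed projection contains a point $y$ with $\lambda\cdot(y-x)<0$. This happens exactly when $J\cap I_+$ or $J'\cap I_-$ is non-empty. Replacing $J$ and $J'$ by these intersections, and restricting $f'$, deforms $\mathcal U$ onto the poset $\mathcal U'$ of triples $(J,f',J')$ with $J\subseteq I_+$ and $J'\subseteq I_-$ not both empty.

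If $I_-$ contains a wall $e$, then $\mathcal U'$ is contracted by
\[(J,f',J')\le(J,f',J'\cup\{e\})\ge(\emptyset,f,\{e\}).\]
If $I_-=\emptyset$, then $\lambda$ is a positive relation, and so $|I_+|\ge\delta$. Moreover $x\in A+\R^E_{\ge0}$, so $a$ is deep. In this case $\mathcal U'=\cL(a,f,I_+)$ is $(\delta-2)$-connected by Proposition~\ref{link}. This proves the claim.

Adjoin the cubes of $\cP_{\le s}-\cP_{<s}$ to $\cP_{<s}$ in order of increasing dimension. Cubes of equal dimension are incomparable. When $z$ is adjoined, its link in the order complex is the join of $\mathcal U$ with a poset of proper faces of $z$, and is therefore $(\delta-2)$-connected. Coning off such links gives a $(\delta-1)$-connected pair.
\end{proof}

\subsection{The conclusion.}
The posets $\cP_{<s}$ exhaust the face poset of the contractible complex $X$. Hence Proposition~\ref{morse} shows that $\cP_0$ is $(\delta-2)$-connected. By Lemma~\ref{action}(ii), $H$ acts cocompactly on its order complex. The stabilizer of a chain is the stabilizer of its largest cube, which is of type $F_\delta$ by Lemma~\ref{action}(iii). By (T1), $H$ is of type $F_{\delta-1}$.

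\section{The upper bound}\label{upper}

\subsection{Spheres which survive.}
We keep the notation of Section~\ref{lower}. Choose a positive relation $\lambda$ whose support $I$ has $\delta$ elements. Since $Q\subseteq\Z^E$, we may take $\lambda$ integral.

\begin{lemma}\label{sphere}
For every integer $j\ge1$, the order complex of $\cP_{<j|\lambda|}$ retracts onto a $(\delta-1)$-sphere.
\end{lemma}

\begin{proof}
Put $c=p+j\lambda$ and $s=\rho(c)=j|\lambda|$. If $\rho(x)<s$, then
\[\lambda\cdot(x-p)\le|\lambda|\,\rho(x)<j|\lambda|^2,\]
so $\lambda\cdot x<\lambda\cdot c$. Consequently,
\begin{equation}\label{below}
\text{every cube $[a,I_0,f]\in\cP_{<s}$ has $a_e<c_e$ for some $e\in I$.}
\end{equation}

Let $B=U(c-\one_I)-U(c)$, partitioned into sets $B_T$ as in Section~\ref{links}. By (D2) there are pi-injections $\varphi_+,\varphi_-:B\to D(c)$ with disjoint images. For $e\in I$, choose a germ $\eta_e$ of $B_{\{e\}}=R_e(c-\one_e)$ with cone $F_e$. By \eqref{layer}, it is a germ of $U(a)$ whenever $a_e<c_e$, whatever the other coordinates of $a$ are.

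Let $\mathcal S$ be the set of non-zero vectors in $\{0,+,-\}^I$, ordered coordinatewise by $0<+$ and $0<-$. This is the face poset of the boundary of a $\delta$-dimensional cross-polytope. Define $\psi:\cP_{<s}\to\mathcal S$ by
\[
\psi([a,I_0,f])_e=\begin{cases}
0&\text{if }a_e\ge c_e,\\
+&\text{if }a_e<c_e\text{ and }f(\eta_e)=\varphi_+(\eta_e),\\
-&\text{otherwise.}
\end{cases}
\]
The value is non-zero by \eqref{below}. Passing to a face increases $a$ and restricts $f$, so $\psi$ is order preserving.

For $\epsilon\in\mathcal S$ with support $J$, define $f_\epsilon\in M(c-\one_J)$ as follows. It is the inclusion on $U(c)$, it is $\varphi_-$ on those $B_{\{e\}}$ with $\epsilon_e=-$, and it is $\varphi_+$ on all other $B_T$ with $T\subseteq J$. The cube $[c-\one_J,J,f_\epsilon]$ lies in $\cP_{<s}$, since $\rho$ decreases at $c$ in the direction $-\one_J$. Sending $\epsilon$ to this cube is an order preserving section of $\psi$.
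\end{proof}

\subsection{The conclusion.}\label{end}
Let $X_0$ be the order complex of $\cP_0$. For $j\ge1$, let $X_j$ be the order complex of the set of cubes of $X^+$ which lie in $\cP_{<j|\lambda|}$. By Lemma~\ref{action}, these are cocompact $H$-complexes exhausting the barycentric subdivision of $X^+$, which is contractible and has stabilizers of type $F_\delta$. Consider the composite
\[\widetilde H_{\delta-1}(X_0)\longrightarrow\widetilde H_{\delta-1}(X_j)\longrightarrow\widetilde H_{\delta-1}(\cP_{<j|\lambda|})\xrightarrow{\ \psi_*\ }\Z.\]
It is surjective by Proposition~\ref{morse} and Lemma~\ref{sphere}. So the first arrow is non-zero for every $j$, and (T2) shows that $H$ is not of type $FP_\delta$. This completes the induction and the proof of Theorem~\ref{criterion}.\hfill$\square$

\begin{proof}[Proof of Theorem \ref{D}]
The formula is the case $H=\Gtr(S)$ of Theorem~\ref{criterion}, and $\delta(S)$ is finite by \eqref{bound}. If $S=\Omega$, then $\Lambda\le\Gtr(S)$, and no $\chi_e$ vanishes on $\Lambda$. Thus $\delta(\Omega)\ge2$.
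\end{proof}

\section{Applications}

\subsection{Orthohedral sets.}
Let $\Omega=\Z^N$ and $\Gamma=\Z^N\rtimes\Pi$, where $\Pi\le O(N,\Z)$ is arbitrary. Cones correspond to indicators, the sets $U_\gamma(a)$ and $R_e(a)$ are orthants, and all $n_e=1$. Two germs are equivalent if and only if their indicators lie in one $\Pi$-orbit. An orthant with indicator $Y$ has one germ with indicator $Y$, infinitely many for each proper subset of $Y$, and no others.

Let $S=L_1\cup\dots\cup L_k$ be an infinite orthohedral set, written as a disjoint union of orthants. Let $K$ be the complex of all subsets of $\Pi$-images of their indicators, and define ridges as in the introduction. By the preceding remarks, the principal germs are the top rank germs of those $L_i$ whose indicator is maximal in $K$.

For a ridge $Y$, let $E_Y$ be the set of walls $e\in E$ such that the indicator of $F_e$ lies in the orbit $\Pi Y$. These sets are non-empty, and any two are equal or disjoint.

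\begin{proposition}\label{image}
We have
\[\chi(\Gtr(S))=\Big\{q\in\Z^E\ \Big|\ \sum_{e\in E_Y}q_e=0\text{ for every ridge }Y\Big\}.\]
Consequently $\delta(S)=\min_Y|E_Y|$.
\end{proposition}

\begin{proof}
Lemma~\ref{flux}, with $\mathcal O=\Pi Y$, gives one inclusion. For the other, note that any $q\in\Z^E$ is realized by translations $U_\gamma(a)\to U_\gamma(a+q)$. So $q$ lies in the image of $\chi$ as soon as there is a bijective pi-injection $D(a)\to D(a+q)$ for some large $a$. Recall that $D(a+\one_e)$ is the disjoint union of $D(a)$ and $R_e(a)$.

If $e,e'\in E_Y$, then $R_e(a)$ and $R_{e'}(a)$ are $\Gamma$-congruent. Hence $\one_e-\one_{e'}$ lies in the image.

Suppose that $e$ lies in no $E_Y$. Then the indicator of $F_e$ is properly contained in a non-maximal simplex $Y'$ of $K$. The set $S$ has non-principal germs with indicator in $\Pi Y'$, so by (D1) the set $D(a)$ contains an orthant with such an indicator when $a$ is large. That orthant contains a set $L+\mathbb Ny$, where $L$ is $\Gamma$-congruent to $R_e(a)$ and $y$ is a unit vector perpendicular to $L$. Shifting this set by $y$ frees exactly the copy $L$. This gives a bijective pi-injection $D(a)\cup R_e(a)\to D(a)$, so $\one_e$ lies in the image.

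The vectors found generate the right-hand side. Its orthogonal complement is spanned by the vectors $\one_{E_Y}$, which gives the value of $\delta(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Pi=O(N,\Z)$ and $n=\rk S$. Then $K$ consists of all indicators with at most $n$ elements. There are $h(S)$ principal germs, each with $n$ walls. The ridges are the indicators with $n-1$ elements, and they form one orbit. So $\delta(S)=|E|=n\,h(S)$. Finally, $h(\Z^n)=2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\Pi=1$ we have $|E_Y|=d(Y)$. For the skeleton in \eqref{old} every ridge has $d(Y)=c(r-n+1)$, and for $\Z^n$ every ridge has $d(Y)=2$.
\end{proof}

\noindent\textbf{Remark.} On the diagonal subgroup used in \cite{BS16}, the $n$ characters belonging to one orthant of a stack coincide. A shortest positive relation then uses one wall from each orthant, and Theorem~\ref{criterion} returns the value $h(S)-1$ found there. This accounts for the missing factor $n$ in the earlier bound.

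\subsection{Tessellations with reflections.}

\begin{proof}[Proof of Theorem \ref{C}]
The linear hyperplanes parallel to members of $\cH$ form a $W$-invariant set, so their unit normals are a root system for $W$. The $N$-dimensional cones are therefore the chambers of $W$. They are simplicial, and $W$ permutes them simply transitively \cite[Chapter 1]{Hu90}. A germ of rank less than $N$ has infinitely many translates. Hence the principal germs of $\Omega$ correspond to the chambers, and $E$ is the set of pairs consisting of a chamber and one of its facets.

Let $\mathcal O$ be a $\Pi$-orbit of cones of dimension $N-1$. The two chambers at such a cone are exchanged by a reflection, so the walls with $F_e\in\mathcal O$ form a single $\Pi$-orbit. The number $n_e$, which counts $\Lambda$-orbits of $F_e$-tubes, is constant on it. By Lemma~\ref{flux}, the characteristic vector of every $\Pi$-orbit in $E$ is a positive relation.

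Conversely, let $\lambda$ be a positive relation. If $\pi\in\Pi$ moves the chamber $C$, then \eqref{transfer} gives
\[\sum_{e\text{ a wall of }C}(\lambda_e-\lambda_{\pi e})\,\alpha_e(v)=0\qquad\text{for all }v\in\Lambda.\]
These forms $\alpha_e$ are linearly independent, so $\lambda_e=\lambda_{\pi e}$. If $\pi$ fixes $C$, choose $1\ne w\in W$; the case just treated gives $\lambda_e=\lambda_{w\pi e}=\lambda_{\pi e}$. Thus $\lambda$ is $\Pi$-invariant, and $\delta(\Omega)$ is the size of a smallest $\Pi$-orbit in $E$. This size is $\ell\,|W|$.
\end{proof}

\subsection{The quotient by the finitary permutations.}
The group $\sym(S)$ is the normal closure in $\pei(S)$ of a transposition. So Theorem~\ref{A} shows that $\pei(S)/\sym(S)$ is finitely presented whenever $\rk S\cdot h(S)\ge3$, which includes Kilcoyne's result. In \cite{BS22} it is asked whether this quotient has better finiteness properties than $\pei(S)$. From rank two on, it does not.

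\begin{proposition}
If $S$ is orthohedral of rank $n\ge2$, then $\pei(S)/\sym(S)$ is not of type $FP_{n\,h(S)}$.
\end{proposition}

\begin{proof}
We repeat Section~\ref{end} for $H=\Gtr(S)$ with rational coefficients, for which (T2) holds as well. Taking coinvariants under a locally finite group is an exact functor on rational modules. Hence $X^+/\sym(S)$ is $\mathbb Q$-acyclic. Its cell stabilizers in $H/\sym(S)$ are quotients of groups of type $F_\delta$ by locally finite normal subgroups, and for the same reason they are of type $FP_\delta$ over $\mathbb Q$.

The germs $\eta_e$ have rank $n-1\ge1$, and finitary permutations fix all such germs. So $\psi$ factors through $X_j/\sym(S)$, and
\[\widetilde H_{\delta-1}(X_0/\sym(S);\mathbb Q)\longrightarrow\widetilde H_{\delta-1}(X_j/\sym(S);\mathbb Q)\]
is non-zero for every $j$. Therefore $H/\sym(S)$ is not of type $FP_\delta$ over $\mathbb Q$, and hence not over $\Z$. Here $\delta=n\,h(S)$.
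\end{proof}

\end{document}
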